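\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathrm{per}}

\title{A short proof of the pseudo-monodromy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two parameter rays land at the root of a hyperbolic component $H$ of the Mandelbrot set, and they determine two codings of the doubling map. Ishii and Richards described the discrepancy between these codings by the kneading sequences of the components conspicuous to $H$. We give a short proof of their theorem, which consists of a parity count and the pull-back of one interval. The proof also reduces the exceptional set in the theorem from a countably infinite set to two angles.
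\end{abstract}

\maketitle

\section{Introduction}

Moving a polynomial around a loop in the shift locus permutes the points of its Julia set. Blanchard, Devaney and Keen~\cite{BDK} showed that these permutations account for all automorphisms of the one-sided shift. For the complex H\'enon family, Lipa~\cite{Li} conjectured that the monodromy of certain loops in the horseshoe locus can be read from kneading sequences of hyperbolic components of the Mandelbrot set $\mathfrak{M}$, namely those which are \emph{conspicuous} to a given component.

Ishii and Richards~\cite{IR} proved a one-dimensional version of this conjecture. Their ``pseudo-loop'' enters $\mathfrak{M}$ at the root of a hyperbolic component $H$ along one parameter ray and leaves along the other. Their main theorem says that, apart from countably many exceptions, the itinerary of an angle between these two rays begins with the kneading sequence of a component conspicuous to $H$, where the last letter may be replaced by a special symbol $\star$. The change of coding had been studied by Atela~\cite{A1, A2} for components attached to the Main Cardioid, and by Baik and Baik~\cite{BB} for narrow components. As explained in~\cite{IR}, Lipa had treated itineraries without $\star$.

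The proof in~\cite{IR} iterates the whole interval between the two rays and cuts its images at the periods of the conspicuous components. It follows the remaining pieces as polygons bounded by leaves of a lamination, taking care of leaves which return flipped. The cutting times are identified by a descent on periods, and the last iterate needs a separate argument.

The purpose of this note is to give a simpler proof, which follows a single angle $\theta$. Among the wakes inside that of $H$ which contain $\theta$, take one of least period. Its component is conspicuous to $H$, and a parity count shows that it has the required kneading sequence, unless $\theta$ returns to the interval too early (Lemma~\ref{lmm:parity}). If $\theta$ does return early, we replace it by a periodic angle with the same itinerary up to the return (Lemma~\ref{lmm:return}). That angle bounds a wake of small period, so the first argument applies to it. We quote only classical facts, Theorem~\ref{thm:DH} and Lemma~\ref{lmm:lavaurs}, both of which are also needed in~\cite{IR}.

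This note is organised as follows. Sections~\ref{sec:monodromy} and~\ref{sec:kneading} contain the definitions and the quoted facts. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Appendix~\ref{sec:examples} illustrates the two lemmas.

\medskip

\noindent
\textit{Note.}
The two tools are not new. The parity count and the choice of a wake of least period come from the theory of internal addresses of Lau and Schleicher~\cite{LS}; see \cite[Section~3]{S}, \cite[Lemma~1]{K} and also \cite[Lemma~5.1]{IR}. The pull-back is the standard argument for first returns to a \emph{nice interval} in the sense of Martens~\cite{Ma}, and the idea of producing a periodic angle from a return appears in \cite[Proposition~5.7]{IR}. Our contribution is the reduction of the theorem to these two steps, carried out one angle at a time.

\section{Pseudo-monodromy}\label{sec:monodromy}

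In this section we introduce the codings, in the notation of~\cite{IR}. Let $\sigma$ be the doubling map on $\T\equiv\mathbb{R}/\mathbb{Z}$, and represent angles by numbers in $[0,1)$. By a \emph{component} we mean a hyperbolic component $H$ of $\mathfrak{M}$ of period $\per(H)\geq 2$, that is, one different from the Main Cardioid. Exactly two parameter rays land at its root. We denote their angles by $0<\theta_H^-<\theta_H^+<1$ and put
\[\Theta(H)\equiv\{\theta_H^-,\theta_H^+\},\qquad \Pi_1(H)\equiv[\theta_H^-,\theta_H^+].\]

\begin{thm}[Douady--Hubbard~\cite{DH}]\label{thm:DH}
The following hold.
\begin{enumerate}
\item[(i)] Both angles in $\Theta(H)$ have exact period $\per(H)$ under $\sigma$. Every non-zero periodic angle lies in $\Theta(H)$ for exactly one component $H$.
\item[(ii)] If $F\neq G$ are components, then $\Pi_1(F)$ and $\Pi_1(G)$ are disjoint, or one lies in the interior of the other. In particular, if $\Theta(F)$ meets $\Pi_1(G)$, then $\Pi_1(F)$ lies in the interior of $\Pi_1(G)$.
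\item[(iii)] The forward orbits of $\theta_H^-$ and $\theta_H^+$ avoid the interior of $\Pi_1(H)$.
\end{enumerate}
\end{thm}

For (i) see \cite[Theorem~2.1]{S}, for (ii) see \cite[Corollary~1.3]{Mi}, and for (iii) see \cite[Theorem~1.2 and the proof of Lemma~2.6]{Mi}.

We number the letters of a sequence from $1$. For $\alpha\in(0,1)$ and $\theta\in\T$, let $I_\alpha^+(\theta)$ be the sequence whose $n$-th letter is $B$ if $\sigma^{n-1}(\theta)\in[\frac{\alpha}{2},\frac{\alpha+1}{2})$, and $A$ otherwise. Define $I_\alpha^-(\theta)$ in the same way with the arc $(\frac{\alpha}{2},\frac{\alpha+1}{2}]$. The two sides of the pseudo-loop through the root of $H$ carry the codings $I_H^+\equiv I^+_{\theta_H^-}$ and $I_H^-\equiv I^-_{\theta_H^+}$. To compare them, divide the circle into
\[\T_A\equiv\Big(\tfrac{\theta_H^++1}{2},\tfrac{\theta_H^-}{2}\Big),\qquad
\T_B\equiv\Big(\tfrac{\theta_H^+}{2},\tfrac{\theta_H^-+1}{2}\Big),\qquad
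\T_\star\equiv\sigma^{-1}(\Pi_1(H)),\]
where $\T_A$ is the arc through $0$.

\begin{dfn}
The \emph{itinerary} $I_H(\theta)$ is the sequence over $\{A,B,\star\}$ whose $n$-th letter names the piece containing $\sigma^{n-1}(\theta)$. For a finite word $\underline{w}$, the set of angles whose itinerary begins with $\underline{w}$ is denoted by $\T_{\underline{w}}$.
\end{dfn}

If $\alpha\in\Pi_1(H)$, then the arc $(\frac{\alpha}{2},\frac{\alpha+1}{2})$ contains $\T_B$ and its closure misses $\T_A$. So the definitions give two rules.
\begin{enumerate}
\item[(a)] The $n$-th letter of $I_H(\theta)$ is $\star$ if and only if $\sigma^n(\theta)\in\Pi_1(H)$.
\item[(b)] Each letter of $I_H(\theta)$ other than $\star$ equals the corresponding letter of $I_\alpha^{\pm}(\theta)$, for every $\alpha\in\Pi_1(H)$.
\end{enumerate}

\section{Conspicuousness}\label{sec:kneading}

In this section we recall the words and the components which appear in the theorem.

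\begin{dfn}
The \emph{kneading sequence} $K(H)$ consists of the first $\per(H)$ letters of $I^+_{\theta_H^-}(\theta_H^-)$. Deleting its last letter gives the word $\widehat{K}(H)$.
\end{dfn}

Write $G\succ H$ if $\Pi_1(G)\subset\Pi_1(H)$, or equivalently if the wake of $G$ is contained in that of $H$. Let $[H,G]$ be the set of components $F$ with $G\succ F\succ H$.

\begin{dfn}[{Lipa~\cite{Li}, in the form used in~\cite{IR}}]\label{dfn:conspicuous}
A component $G$ is \emph{conspicuous} to $H$, written $G\triangleright H$, if
\begin{enumerate}
\item $G\succ H$,
\item $G=H$ or $\per(G)<\per(H)$,
\item every $F\in[H,G]$ satisfies $\per(F)\geq\per(G)$.
\end{enumerate}
\end{dfn}

\begin{lmm}[{Lavaurs~\cite{La}; see \cite[Lemma~2.3]{S}}]\label{lmm:lavaurs}
If $G\succ H$ are distinct components of the same period, then $[H,G]$ contains a component of smaller period.
\end{lmm}

We use this lemma once, and only to obtain the strict inequality in (2). Lipa's original definition allows equality there (see the footnote to \cite[Definition~3.2]{IR}), and with that definition the lemma is not needed.

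\section{Statement of results}\label{sec:main}

\begin{thm}\label{thm:main}
For every component $H$ we have
\[\Pi_1(H)\setminus\Theta(H)\ \subset\ \bigcup_{G\triangleright H}\Big(\T_{K(G)}\cup\T_{\widehat{K}(G)\,\star}\Big).\]
\end{thm}

The theorem of Ishii and Richards \cite[Theorem~4.1]{IR} is the same inclusion with $\Theta(H)$ replaced by $\Xi(H)\equiv\bigcup_{n\geq1}\sigma^{-n}(\Theta(H))$. The angles $\theta_H^\pm$ are periodic, so $\Theta(H)\subset\Xi(H)$ and Theorem~\ref{thm:main} contains their theorem. Their description of the pseudo-monodromy \cite[Corollary~4.2]{IR} follows by iteration.

\begin{cor}[Ishii--Richards]\label{cor:main}
Let $\theta\in\T\setminus\Xi(H)$. The sequences $I_H^+(\theta)$ and $I_H^-(\theta)$ have opposite letters where $I_H(\theta)$ has $\star$, and both agree with $I_H(\theta)$ elsewhere. Each $\star$ in $I_H(\theta)$ is the first letter of a block
\[\star\,\widehat{K}(G_1)\star\cdots\star\widehat{K}(G_{k-1})\star K(G_k)
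\qquad\mbox{or}\qquad
\star\,\widehat{K}(G_1)\star\widehat{K}(G_2)\star\cdots,\]
where $k\geq1$, the second block is infinite, and every $G_i$ is conspicuous to $H$.
\end{cor}

\begin{rmk}
In general the two endpoints must be excluded. The following example is taken from \cite[Appendix~A]{IR}. If $\Pi_1(H)=[2/5,3/5]$, then both endpoints have itinerary $B\star B\star\cdots$, whereas the conspicuous components have kneading sequences $BABB$ and $BAA$.
\end{rmk}

We deduce the corollary before turning to the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The partitions defining $I_H^+$ and $I_H^-$ give opposite labels to each point of $\T_\star$. Together with (b), this proves the first claim. If the $n$-th letter of $I_H(\theta)$ is $\star$, then $\sigma^n(\theta)\in\Pi_1(H)\setminus\Theta(H)$. By Theorem~\ref{thm:main}, this $\star$ is followed by $K(G)$ or by $\widehat{K}(G)\,\star$ for some $G\triangleright H$. In the second case we repeat the argument at the new $\star$.
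\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a component $H$ and write $N\equiv\per(H)$. For $\theta\in\Pi_1(H)$, set
\[m(\theta)\equiv\min\big\{\per(G) : G\succ H \mbox{ and } \theta\in\Pi_1(G)\big\}.\]
Taking $G=H$ shows that $m(\theta)\leq N$. The first lemma settles the angles which do not return to $\Pi_1(H)$ before time $m(\theta)$.

\begin{lmm}\label{lmm:parity}
Let $\theta\in\Pi_1(H)$, and suppose that none of the first $m(\theta)-1$ letters of $I_H(\theta)$ is $\star$. Then $I_H(\theta)$ begins with $K(G)$ or $\widehat{K}(G)\,\star$ for some $G\triangleright H$ of period $m(\theta)$.
\end{lmm}

\begin{proof}
Only finitely many components attain the minimum $m(\theta)$, and their intervals are nested by Theorem~\ref{thm:DH}~(ii). Let $G$ be the innermost one. Every $F\in[H,G]$ has $\theta\in\Pi_1(F)$, hence $\per(F)\geq\per(G)$. By Lemma~\ref{lmm:lavaurs}, this also rules out $\per(G)=N$ unless $G=H$. Thus $G\triangleright H$.

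Take $n\leq m(\theta)$ such that the $n$-th letter of $I_H(\theta)$ is not $\star$. We must show that this letter is the $n$-th letter of $K(G)$. By (b) and the definition of $K(G)$, the two letters in question are the $n$-th letters of $I_x^+(x)$ for $x=\theta$ and for $x=\theta_G^-$. Now the $n$-th letter of $I_x^+(x)$ is $B$ exactly when $2^{n-1}x-\frac{x}{2}\in[0,\frac12)+\mathbb{Z}$, that is, when $\lfloor(2^n-1)x\rfloor$ is even. This integer counts the fixed points $k/(2^n-1)$ of $\sigma^n$ in $(0,x]$. So it suffices to show that $\sigma^n$ has an even number of fixed points in $(\theta_G^-,\theta]$.

By (a), the angle $\theta$ is not such a fixed point. Any fixed point in $(\theta_G^-,\theta)$ is an endpoint of $\Pi_1(F)$ for a unique component $F\neq G$, whose period divides $n$. By Theorem~\ref{thm:DH}~(ii), the interval $\Pi_1(F)$ lies in the interior of $\Pi_1(G)$. Since $\per(F)\leq m(\theta)$, the choice of $G$ gives $\theta\notin\Pi_1(F)$. Hence both endpoints of $\Pi_1(F)$ lie in $(\theta_G^-,\theta)$, and both are fixed by $\sigma^n$. The fixed points therefore come in pairs.
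\end{proof}

The second lemma replaces an angle which returns early by a periodic one.

\begin{lmm}\label{lmm:return}
Let $\theta\in\Pi_1(H)\setminus\Theta(H)$, and suppose that the first $\star$ of $I_H(\theta)$ is at position $r<N$. Then there is $\alpha\in\Pi_1(H)$ with $\sigma^r(\alpha)=\alpha$ such that $I_H(\alpha)$ and $I_H(\theta)$ have the same first $r$ letters.
\end{lmm}

\begin{proof}
By (a), $r$ is the first return time of $\theta$ to $\Pi_1(H)$. Let $J\ni\theta$ be the closed arc which $\sigma^r$ maps homeomorphically onto $\Pi_1(H)$, and put $J'\equiv\mathrm{int}(J)\cup\{\theta\}$.

For $0\leq i<r$, the arc $\sigma^i(J')$ avoids $\Theta(H)$. Indeed, $\sigma^i(\theta)\notin\Theta(H)$ by hypothesis, while $\sigma^{r-i}$ sends $\sigma^i(\mathrm{int}(J))$ into the interior of $\Pi_1(H)$, so that Theorem~\ref{thm:DH}~(iii) applies. Being connected, $\sigma^i(J')$ lies inside or outside $\Pi_1(H)$ according as $\sigma^i(\theta)$ does. For $i=0$ this gives $J\subset\Pi_1(H)$. For $0<i<r$ it shows that the arc $\sigma^{i-1}(J')$ misses $\T_\star$, and so lies in one of $\T_A$ and $\T_B$. Finally, $\sigma^{r-1}(J')\subset\T_\star$. Hence the first $r$ letters of $I_H$ are constant on $J'$.

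The inverse of $\sigma^r|_J$ maps the interval $\Pi_1(H)$ continuously into itself, so it has a fixed point $\alpha\in J$. If $\alpha$ were an endpoint of $J$, then $\alpha=\sigma^r(\alpha)$ would lie in $\Theta(H)$ and have exact period $N>r$, which is impossible. Thus $\alpha\in J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta\in\Pi_1(H)\setminus\Theta(H)$. If none of the first $N-1$ letters of $I_H(\theta)$ is $\star$, then Lemma~\ref{lmm:parity} applies to $\theta$ and we are done.

Otherwise, take $r$ and $\alpha$ as in Lemma~\ref{lmm:return}. By Theorem~\ref{thm:DH}~(i) and~(ii), $\alpha$ is an endpoint of $\Pi_1(F)$ for a component $F\succ H$ whose period divides $r$. Hence $m(\alpha)\leq r$. The first $\star$ of $I_H(\alpha)$ is at position $r$, so Lemma~\ref{lmm:parity} applies to $\alpha$. It shows that $I_H(\alpha)$ begins with $K(G)$ or $\widehat{K}(G)\,\star$ for some $G\triangleright H$. This word has length $m(\alpha)\leq r$, so $I_H(\theta)$ begins with it too.
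\end{proof}

\appendix

\section{Examples}\label{sec:examples}

We illustrate the two cases of the proof with the component of \cite[Appendix~A, Example~4]{IR}. It has $\Pi_1(H)=[10/63,17/63]$, $N=6$ and $K(H)=BBABBB$. The other components conspicuous to $H$ are $G_4$ and $G_5$, where
\begin{enumerate}
\item $\Pi_1(G_4)=[3/15,4/15]$ and $K(G_4)=BBAA$,
\item $\Pi_1(G_5)=[5/31,6/31]$ and $K(G_5)=BBABA$.
\end{enumerate}

\medskip

\noindent
\textit{Example 1.} The angle $\theta=0.197$ has $m(\theta)=6$, and its first six iterates lie outside $\Pi_1(H)$. In $(10/63,\theta]$ there are no fixed points of $\sigma^n$ for $n\leq4$. For $n=5$ there is the pair $5/31$, $6/31$, and for $n=6$ there is the pair $11/63$, $12/63$. All six counts are even, so $I_H(\theta)$ begins with $K(H)$.

\medskip

\noindent
\textit{Example 2.} The angle $\theta=0.195$ also has $m(\theta)=6$, but it first returns at time $r=5$, with $\sigma^5(\theta)=0.24$. Lemma~\ref{lmm:return} gives $J=[388/2016,395/2016]$ and $\alpha=6/31$, an endpoint of $\Pi_1(G_5)$. Thus $I_H(\theta)$ begins with $\widehat{K}(G_5)\,\star=BBAB\,\star$, although $\theta$ itself lies outside $\Pi_1(G_5)$.

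\begin{thebibliography}{BDK}

\bibitem[A1]{A1} P.~Atela, \emph{Bifurcations of dynamic rays in complex polynomials of degree two}. Ergodic Theory Dynam. Systems \textbf{12} (1992), 401--423.

\bibitem[A2]{A2} P.~Atela, \emph{The Mandelbrot set and $\sigma$-automorphisms of quotients of the shift}. Trans. Amer. Math. Soc. \textbf{335} (1993), 683--703.

\bibitem[BB]{BB} H.~Baik, J.~Baik, \emph{Monodromy through bifurcation locus of the Mandelbrot set}. arXiv:2305.04218.

\bibitem[BDK]{BDK} P.~Blanchard, R.~Devaney, L.~Keen, \emph{The dynamics of complex polynomials and automorphisms of the shift}. Invent. Math. \textbf{104} (1991), 545--580.

\bibitem[DH]{DH} A.~Douady, J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}. Publ. Math. d'Orsay 84-02 (1984) and 85-04 (1985).

\bibitem[IR]{IR} Y.~Ishii, T.~Richards, \emph{Pseudo-monodromy and the Mandelbrot set}. arXiv:2405.02204.

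\bibitem[K]{K} K.~Keller, \emph{Correspondence and translation principles for the Mandelbrot set}. Stony Brook IMS Preprint 1997/14, arXiv:math/9710211.

\bibitem[LS]{LS} E.~Lau, D.~Schleicher, \emph{Internal addresses in the Mandelbrot set and irreducibility of polynomials}. Stony Brook IMS Preprint 1994/19.

\bibitem[La]{La} P.~Lavaurs, \emph{Une description combinatoire de l'involution d\'efinie par $M$ sur les rationnels \`a d\'enominateur impair}. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 143--146.

\bibitem[Li]{Li} C.~Lipa, \emph{Monodromy and H\'enon mappings}. Ph.D. thesis, Cornell University (2009).

\bibitem[Ma]{Ma} M.~Martens, \emph{Distortion results and invariant Cantor sets of unimodal maps}. Ergodic Theory Dynam. Systems \textbf{14} (1994), 331--349.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Periodic orbits, externals rays and the Mandelbrot set: an expository account}. Ast\'erisque \textbf{261} (2000), 277--333; arXiv:math/9905169.

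\bibitem[S]{S} D.~Schleicher, \emph{Internal addresses of the Mandelbrot set and Galois groups of polynomials}. Arnold Math. J. \textbf{3} (2017), 1--35. Numbering as in arXiv:math/9411238.

\end{thebibliography}

\end{document}
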